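\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,yhmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{intteo}{Theorem}
\renewcommand{\theintteo}{\Alph{intteo}}

\newcommand{\Dc}{\wideparen{\mathcal{D}}}
\newcommand{\Ec}{\wideparen{E}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Bc}{\widehat{\mathcal{B}}c_K}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\underline{\operatorname{Hom}}}
\newcommand{\sHom}{\underline{\mathcal{H}om}}
\newcommand{\Kos}{\operatorname{Kos}}
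\newcommand{\Ind}{\operatorname{Ind}}

\title[Hochschild cohomology via Koszul complexes]{Hochschild cohomology of
differential operators on $p$-adic Stein spaces via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peña Vázquez has identified the Hochschild cohomology of the algebra
$\Dc_X(X)$ of infinite order differential operators on a smooth $p$-adic Stein
space $X$ with étale coordinates: it is the de Rham complex of $X$, a strict
complex of nuclear Fréchet spaces. We give a short proof, which reduces the
identification to division and integration of entire power series in one
variable. It also gives the version for sheaves and the version with
co-admissible coefficients. The base field may be any complete extension of
$\mathbb{Q}_p$, and the identification holds whenever the tangent sheaf is free.
\end{abstract}

\maketitle
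\tableofcontents

\section{Introduction}

Fix a complete non-archimedean field $K$ containing $\mathbb{Q}_p$ and a smooth
separated rigid analytic space $X$ over $K$. Write $\Dc_X$ for the sheaf of
infinite order differential operators of Ardakov and Wadsley \cite{AW}. In
\cite{PV2}, F.~Peña Vázquez studies two objects of the derived category
$\operatorname{D}(\Bc)$ of complete bornological spaces:
\begin{align*}
 \HH^\bullet(\Dc_X)&:=R\Gamma\bigl(X,R\sHom_{\Dc_X^e}(\Dc_X,\Dc_X)\bigr),\\
 \HH^\bullet(\Dc_X(X))&:=R\Hom_{\Dc_X(X)^e}(\Dc_X(X),\Dc_X(X)).
\end{align*}
The main theorem of that paper computes both of them on Stein spaces. We prove
it in the following form:

\begin{intteo}\label{teo A}
Let $X$ be a smooth Stein space over $K$.
\begin{enumerate}[label=(\roman*)]
 \item There is a canonical isomorphism
 $\HH^\bullet(\Dc_X)\cong\Omega^\bullet_{X/K}(X)$ in $\operatorname{D}(\Bc)$.
 The right-hand side is a strict complex of nuclear Fréchet spaces, and
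 $\HH^n(\Dc_X)$ is the nuclear Fréchet space
 $\operatorname{H}^n_{\operatorname{dR}}(X)$.
 \item If the tangent sheaf is free, for instance if there is an étale map
 $X\to\mathbb{A}^r_K$, then there is also a canonical isomorphism
 $\HH^\bullet(\Dc_X(X))\cong\Omega^\bullet_{X/K}(X)$.
\end{enumerate}
\end{intteo}
\begin{proof}
See Corollary \ref{coro sheaf} for (i). Part (ii) is Theorem \ref{teo coordinates}
when there is an étale map, and Theorem \ref{teo free} in general.
\end{proof}

In \cite{PV2} the two Hochschild complexes are compared through a more general
statement about the completed external product
$\Ec_X=\Dc_X\mathbin{\widehat{\boxtimes}}\Dc_X^{\operatorname{op}}$, a sheaf of
algebras on $X^2$. Our proof of Theorem \ref{teo A} does not use that statement,
but the same method proves it, with an explicit free resolution. Let
$\Delta:X\to X^2$ be the diagonal.

\begin{intteo}\label{teo B}
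Suppose that $X$ is separated and étale over $\mathbb{A}^r_K$.
\begin{enumerate}[label=(\roman*)]
 \item For some co-admissible $\Ec_X$-module $\mathcal{S}_X$, the module
 $\Delta_*\Dc_X\oplus\mathcal{S}_X$ has a strict resolution of length $2r$ whose
 $n$-th term is free of rank $\binom{2r}{n}$ over $\Ec_X$.
 \item If $X$ is affinoid or Stein, every co-admissible $\Ec_X$-module $\M$
 satisfies:
 \[
  R\Gamma\bigl(X^2,R\sHom_{\Ec_X}(\Delta_*\Dc_X,\M)\bigr)
  \cong R\Hom_{\Dc_X(X)^e}\bigl(\Dc_X(X),\M(X^2)\bigr).
 \]
 For $\M=\Delta_*\Dc_X$, both sides are isomorphic to $\HH^\bullet(\Dc_X)$.
\end{enumerate}
\end{intteo}
\begin{proof}
See Proposition \ref{prop resolution} and Theorem \ref{teo coefficients}.
\end{proof}

These two theorems contain Theorems B and C of \cite{PV2}. There, the statements
about the algebra $\Dc_X(X)$ of a Stein space are proved for $K$ discretely
valued or algebraically closed. That restriction is not needed here.

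The idea is the following. Put $A=\OX_X(X)$ and $D=\Dc_X(X)$. In étale
coordinates $x_i$, an element of $D$ is an entire power series in the
$\partial_i$ with coefficients in $A$. The Koszul complex of the elements
$\partial_i\otimes1-1\otimes\partial_i$ resolves $D$ by sums of copies of the
bimodule $D\ot_AD$, because an entire series vanishing at the origin can be
divided by its variable. In turn, $D\ot_AD$ is a direct summand of a bimodule
resolved by the Koszul complex of the elements $x_i\otimes1-1\otimes x_i$. This
gives $R\Hom_{D^e}(D\ot_AD,D)=A$, because an entire series can be integrated.
What remains is the de Rham complex.

\subsection*{Related work}
The proof in \cite{PV2} starts from the main theorem of \cite{PV1}, which rests
on side-switching for bimodules and on Kashiwara's equivalence. To reach global
sections, it develops Fréchet--Stein theory on Stein spaces. It then transports a
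projective resolution from the Weyl algebra, using a faithful flatness theorem
and Kashiwara's equivalence again. We use none of these results. In particular,
the computation of the Hochschild complex of sheaves, which \cite{PV2} imports
from \cite{PV1}, is proved here as Theorem \ref{teo sheaf}. We do not revisit the
applications given in \cite{PV2}, such as those to deformation theory.

Our main inputs are Bode's homological framework \cite{Bode}, Rinehart's PBW
theorem, and the theorems of Tate and Kiehl on coherent sheaves. As in
\cite{PV2}, strictness comes from a theorem of Große-Klönne on the de Rham
complex \cite{GK}; it plays no part in the isomorphisms. Co-admissible modules
occur only in Theorem \ref{teo B}, and we quote only their theory on affinoids.

The algebraic pattern of the argument is classical. For ordinary differential
operators, the relation with de Rham cohomology goes back to Wodzicki \cite{Wod};
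see also \cite{Kas} and \cite[Proposition 2.3]{Eti}. Treating first functions and
then vector fields is the principle behind the spectral sequence of Kordon and
Lambre \cite{KL}. Koszul resolutions for algebras of holomorphic functions are
due to Taylor \cite{Tay}, and Pirkovskii has used non-commutative versions
\cite{Pir}. Our contribution is to arrange the computation so that it applies
directly to the completed algebra.

\subsection*{Structure of the paper}
Chapter \ref{background} collects standard material. Chapter \ref{comparison}
proves Theorem \ref{teo A}, with the central calculation in Section
\ref{section coordinates}. Chapter \ref{coefficients} proves Theorem \ref{teo B}.

\subsection*{Notation and conventions}
We write $\mathcal{R}$ for the valuation ring of $K$ and fix $\pi\in K$ with
$0<|\pi|<1$. A Stein space $X$ comes with an admissible affinoid cover $(X_n)$ in
which $X_n$ is a relatively compact Weierstrass domain of $X_{n+1}$. Fréchet
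spaces carry their usual bornology, which we omit from the notation. We write
$S_n=\OX(\mathbb{A}^n_K)$ for the entire power series in $n$ variables, and
$\Kos(u;N)$ for the Koszul complex of commuting endomorphisms $u=(u_i)$ of $N$.

\section{Background}\label{background}

Nothing in this chapter is new. We include short proofs to have the statements
in the form we need, over any $K$.

\subsection{Fréchet spaces and the left heart}
We work in the left heart $\C$ of $\Bc$, so that
$\operatorname{D}(\C)=\operatorname{D}(\Bc)$. We take the following facts from
\cite[Sections 3 and 4]{Bode}. The category $\C$ is abelian and closed symmetric
monoidal, and it has compact projective generators. There are fully faithful
functors $\Bc\to\operatorname{Ind}(\operatorname{Ban}_K)\to\C$ which preserve
limits. The second is strong monoidal and its image consists of flat objects.
Sheafification of $\C$-valued presheaves is exact, and modules over algebras or
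sheaves of algebras have the usual derived functors and adjunctions.

We write $\ot$ for the tensor product of $\C$, and
$B^e=B\ot B^{\operatorname{op}}$. The words \emph{exact} and \emph{resolution}
refer to $\C$; for complexes in $\Bc$ this is strict exactness. An algebraically
exact sequence $0\to V'\to V\to V''\to0$ of Fréchet spaces is therefore exact if
and only if bounded subsets of $V''$ lift to bounded subsets of $V$. Variants of
the next two lemmas are in \cite{BBK} and \cite[Section 5]{Bode}.

\begin{Lemma}\label{lemma tensor}
If $V=\varprojlim V_m$ and $W=\varprojlim W_n$ are limits of sequences of Banach
spaces, then $V\ot W=\varprojlim_{m,n}V_m\ot W_n$.
\end{Lemma}
\begin{proof}
The product $\prod V_m$ is the ind-object formed by the Banach spaces
$\{(v_m):\|v_m\|/a_m\to0\}$, for all sequences $(a_m)$ of positive weights. The
tensor product of two such spaces is the corresponding space for the family
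$V_m\ot W_n$, with weights $a_mb_n$. Every double sequence of weights is
dominated by one of this form, so
$(\prod V_m)\ot(\prod W_n)=\prod_{m,n}V_m\ot W_n$. Now $V$ and $W$ are the
kernels of $1-\text{shift}$ on the two products, and the claim follows by
flatness.
\end{proof}

Thus $\ot$ restricts to the usual completed tensor product of Fréchet spaces, and
commutes with countable products of them. In particular $S_m\ot S_n=S_{m+n}$, and
$\OX(X)^e=\OX(X^2)$ for $X$ affinoid or Stein.

\begin{defi}
A Fréchet space is quasinormable if every open lattice $L$ admits an open lattice
$L'$ with the following property: for each $k$ there is a bounded set $B$ such
that $L'\subset B+\pi^kL$. It is nuclear if $B$ can always be chosen to be a
finitely generated $\mathcal{R}$-module.
\end{defi}

Banach spaces are quasinormable, and quasinormability passes to quotients and
finite products. Nuclearity passes to closed subspaces and quotients
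\cite[Section 8.5]{PGS}. The archimedean version of the following lemma is due to
Palamodov and De Wilde.

\begin{Lemma}\label{lemma lifting}
An algebraically exact sequence $0\to V'\to V\xrightarrow{q}V''\to0$ of Fréchet
spaces is exact if $V'$ is quasinormable. Hence every algebraically exact complex
of quasinormable Fréchet spaces is exact.
\end{Lemma}
\begin{proof}
Choose a basis of open lattices $L_0\supset L_1\supset\cdots$ of $V$ such that
each pair $(L_n\cap V',L_{n+1}\cap V')$ is as in the definition. Let
$C\subset V''$ be bounded. As $q$ is open, $C\subset q(\lambda_nL_n)$ for scalars
$\lambda_n$ of increasing norm. Given $c\in C$, choose lifts
$v_n\in\lambda_nL_n$. Then $v_{n+2}-v_{n+1}$ lies in
$\lambda_{n+2}(L_{n+1}\cap V')$. It therefore equals $b_n+l_n$, where
$l_n\in L_n\cap V'$ and $b_n$ lies in a bounded set independent of $c$. Consider
the following lift of $c$:
\[
 v:=v_1+\sum_{n\geq0}l_n=v_{k+1}-\sum_{n<k}b_n+\sum_{n\geq k}l_n .
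\]
For each $k$, the right-hand side lies in a multiple of $L_k$ independent of $c$.
So these lifts form a bounded set. The last claim follows because each kernel in
such a complex is a quotient of the preceding term.
\end{proof}

\subsection{Stein spaces}

\begin{prop}\label{prop acyclic}
Let $X$ be affinoid or Stein, and let $\M$ be a sheaf of Fréchet spaces on $X$
such that:
\begin{enumerate}[label=(\alph*)]
 \item its augmented \v{C}ech complexes for finite affinoid covers of affinoids
 are algebraically exact;
 \item in the Stein case, the maps $\M(X_{n+1})\to\M(X_n)$ have dense image;
 \item $\M(U)$ is quasinormable when $U$ is affinoid and when $U=X$.
\end{enumerate}
Then, for every Fréchet space $V$, the rule $U\mapsto V\ot\M(U)$ on affinoids
defines a $\C$-valued sheaf, and $R\Gamma(X,V\ot\M)=V\ot\M(X)$.
\end{prop}
\begin{proof}
In the Stein case, (b) and the topological Mittag-Leffler theorem give an
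algebraically exact sequence $0\to\M(X)\to\prod\M(X_n)\to\prod\M(X_n)\to0$. This
sequence and the \v{C}ech complexes are exact by Lemma \ref{lemma lifting}, and
they stay exact after applying $V\ot-$. The \v{C}ech complexes give the sheaf
property and, by Cartan's criterion, acyclicity on affinoids. The sequence then
computes $R\Gamma(X,V\ot\M)=R\varprojlim_n(V\ot\M(X_n))$.
\end{proof}

Coherent sheaves satisfy these conditions by the theorems of Tate and Kiehl
\cite{Kie}. Their sections over a Stein space are nuclear, since restriction from
$X_{n+1}$ to $X_n$ is completely continuous. By the same theorems and Lemma
\ref{lemma lifting}, the sections of an exact complex of coherent sheaves over an
affinoid or Stein space form an exact complex in $\C$.

\begin{prop}[Große-Klönne]\label{prop strict}
On a smooth Stein space $X$, the differentials of $\Omega^\bullet_{X/K}(X)$ have
closed image. Hence this complex is strict in $\Bc$, and its cohomology objects
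are the nuclear Fréchet spaces $\operatorname{H}^n_{\operatorname{dR}}(X)$.
\end{prop}
\begin{proof}
The second claim follows from the first by Lemma \ref{lemma lifting}. The first
is \cite[Corollary 3.2]{GK}. That result relies on a finiteness theorem
originally proved for discretely valued fields, so we explain the case of general
$K$.

Write $X_n=\{|g_j|\leq1\}\subset X_{n+1}$, and put $W_k=\{|\pi g_j^k|\leq1\}$ and
$C_n=\varinjlim_k\Omega^\bullet(W_k)$. Then $C_n$ is the de Rham complex of a
smooth affinoid dagger space, and such a complex has finite-dimensional
cohomology over any $K$ by \cite{Vez}. The systems $(C_n)$ and
$(\Omega^\bullet(X_n))$ interleave, so
$\operatorname{H}^i_{\operatorname{dR}}(X)=\varprojlim\operatorname{H}^i(C_n)$.
Let $Z^i$ be the space of closed $i$-forms on $X$. It suffices to show that the
kernel $N$ of $Z^i\to\operatorname{H}^i(C_n)$ is closed. It has a
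finite-dimensional complement $F$, and it is the union of the images of the
Fréchet spaces
$G_k=\{(\omega,\eta)\in Z^i\times\Omega^{i-1}(W_k):\omega|_{W_k}=d\eta\}$. By
Baire's theorem and the open mapping theorem, some map $G_k\times F\to Z^i$ is
surjective and open. Thus $Z^i\setminus N$, which is the image of
$G_k\times(F\setminus\{0\})$, is open.
\end{proof}

\subsection{Infinite order differential operators}
The following description is all that Theorem \ref{teo A} requires about the
completion defining $\Dc_X$.

\begin{Lemma}\label{lemma PBW}
Let $X$ be smooth and either affinoid or Stein, and let $\theta_1,\dots,\theta_r$
be a basis of $\T_{X/K}$. For $0\leq k\leq r$ there is an isomorphism of Fréchet
spaces:
\[
 S_k\ot\OX(X)\ot S_{r-k}\to\Dc_X(X),\qquad
 \xi^\alpha\otimes a\otimes\eta^\beta\mapsto
 \theta_1^{\alpha_1}\cdots\theta_k^{\alpha_k}\,a\,
 \theta_{k+1}^{\beta_1}\cdots\theta_r^{\beta_{r-k}}.
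\]
\end{Lemma}
\begin{proof}
Let $X$ be affinoid, with affine formal model $\mathcal{A}$. For large $m$, the
module $\mathcal{L}_m=\bigoplus_i\mathcal{A}\pi^m\theta_i$ is a Lie lattice, and
$\Dc_X(X)=\varprojlim_m\widehat{U}(\mathcal{L}_m)_K$ by definition. Rinehart's
theorem \cite[Theorem 3.1]{Rin} says that
$\operatorname{gr}U(\mathcal{L}_m)=\operatorname{Sym}_{\mathcal{A}}\mathcal{L}_m$.
So the formula defines an $\mathcal{R}$-linear bijection
$\mathcal{A}[\pi^m\xi,\pi^m\eta]\to U(\mathcal{L}_m)$. Complete it
$\pi$-adically, invert $\pi$, and pass to the limit over $m$ using Lemma
\ref{lemma tensor}. If $X$ is Stein, pass also to the limit over the $X_n$.
\end{proof}

\section{Comparison with de Rham cohomology}\label{comparison}

We first write down a complex of bimodules which does not depend on coordinates.
We then check in coordinates that it computes Hochschild cohomology.

\subsection{The Spencer complex of bimodules}\label{section Spencer}
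Let $X$ be smooth and either affinoid or Stein, with free tangent sheaf of rank
$r$. Put $A=\OX(X)$, $T=\T_{X/K}(X)$, $D=\Dc_X(X)$ and $S=S_r$. By Lemma
\ref{lemma PBW}, $D$ is $S\ot A$ as a right $A$-module and $A\ot S$ as a left
$A$-module. Hence induction from $A^e$-modules to $D^e$-modules is given by:
\begin{equation}\label{equation Ind}
 \Ind N:=D\ot_AN\ot_AD\cong S\ot N\ot S.
\end{equation}
This functor is exact, and it sends $A^e$ to $D^e$. Put $P_n=\Ind(\wedge^nT)$.
Each $P_n$ is a finite direct sum of copies of $P_0=D\ot_AD$.

For a complete bornological $D$-bimodule $M$, let $M^A$ be the subspace of
elements commuting with $A$. The rule $\nabla_\theta m=\theta m-m\theta$ is an
integrable connection on $M^A$, and we have:
\[
 \Hom_{D^e}(P_n,M)=\Omega^n_{X/K}(X)\otimes_AM^A.
\]
The de Rham differential of $\nabla$ is natural in $M$. By Yoneda's lemma it
makes $P_\bullet$ a complex of bimodules. Multiplication $P_0\to D$ corresponds
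to the horizontal element $1\in D^A$, so it is an augmentation. The construction
is compatible with restriction to affinoid subdomains.

\subsection{The calculation in étale coordinates}\label{section coordinates}
Let $(x_1,\dots,x_r):X\to\mathbb{A}^r_K$ be étale, with $X$ separated, and let
$\partial_1,\dots,\partial_r$ be the dual vector fields. The functions
$u_i=x_i\otimes1-1\otimes x_i$ are part of a system of étale coordinates on
$X^2$. So they form a regular sequence along their zero locus
$Z=X\times_{\mathbb{A}^r_K}X$. The diagonal of a separated étale map is open and
closed, so $Z=\Delta(X)\sqcup Z'$. We obtain a resolution of coherent sheaves:
\begin{equation}\label{equation Koszul}
 \Kos(u;\OX_{X^2})\longrightarrow\OX_Z=\Delta_*\OX_X\oplus\OX_{Z'}.
\end{equation}
We also use two split exact sequences of Fréchet spaces, where $z$ is the
variable of $S_1$:
\begin{gather}
 0\to S_1\xrightarrow{\ z\ }S_1\to K\to0,\label{equation division}\\
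 0\to K\to S_1\xrightarrow{d/dz}S_1\to0.\label{equation integration}
\end{gather}
The first is split by $f\mapsto(f-f(0))/z$. The second is split by
$z^n\mapsto z^{n+1}/(n+1)$, which is continuous on entire series because $|1/n|$
grows at most polynomially.

\begin{prop}\label{prop key}
Let $X$ be affinoid or Stein, and étale over $\mathbb{A}^r_K$. Then:
\begin{enumerate}[label=(\roman*)]
 \item $P_\bullet\to D$ is a resolution.
 \item $R\Hom_{D^e}(P_0,D)$ is concentrated in degree $0$, where it equals
 $D^A=A$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The $\partial_i$ commute, so $P_\bullet$ is the Koszul complex of the
endomorphisms $b\otimes c\mapsto b\partial_i\otimes c-b\otimes\partial_ic$ of
$P_0$. By Lemma \ref{lemma PBW} there is an isomorphism:
\[
 A\ot S\ot S\to P_0,\qquad
 a\xi^\alpha\eta^\beta\mapsto a\partial^\alpha\otimes\partial^\beta.
\]
Under it, the endomorphisms become multiplication by $z_i=\xi_i-\eta_i$, and the
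augmentation sets $z=0$. In the variables $(\xi,z)$ we therefore have
$P_\bullet=D\ot(S_1\xrightarrow{z}S_1)^{\ot r}$. The claim follows from
\eqref{equation division}.

(ii) Take global sections in \eqref{equation Koszul} and apply the exact functor
$\Ind$. This gives a finite free resolution of $P_0\oplus\Ind\OX(Z')$. Hence
$R\Hom_{D^e}(P_0\oplus\Ind\OX(Z'),D)$ is the Koszul cochain complex of the
operators $[x_i,-]$ on $D$. These operators satisfy:
\[
 [x_i,a\partial^\alpha]=-\alpha_i\,a\partial^{\alpha-e_i},
\]
so they act on $D=A\ot S$ as $-\partial/\partial\xi_i$. Up to signs, the complex
is thus $A\ot(S_1\xrightarrow{d/dz}S_1)^{\ot r}$. By
\eqref{equation integration}, its only cohomology is $A\subset D$, in degree $0$.
The direct summand $R\Hom_{D^e}(P_0,D)$ is then concentrated in degree $0$ as
well, and $D^A\subset A$. The reverse inclusion holds because $A$ is commutative.
\end{proof}

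\begin{teo}\label{teo coordinates}
If $X$ is affinoid or Stein, and étale over $\mathbb{A}^r_K$, then
$\HH^\bullet(\Dc_X(X))\cong\Omega^\bullet_{X/K}(X)$ canonically in
$\operatorname{D}(\Bc)$.
\end{teo}
\begin{proof}
By Proposition \ref{prop key}, $P_\bullet$ resolves $D$ by modules which are
acyclic for $\Hom_{D^e}(-,D)$. So $R\Hom_{D^e}(D,D)=\Hom_{D^e}(P_\bullet,D)$.
This is the de Rham complex of $D^A=A$ with the connection
$\nabla_\theta a=[\theta,a]=\theta(a)$.
\end{proof}

\subsection{The Hochschild complex of sheaves}

\begin{teo}\label{teo sheaf}
For every smooth separated rigid space $X$ there is a canonical isomorphism
$R\sHom_{\Dc_X^e}(\Dc_X,\Dc_X)\cong\Omega^\bullet_{X/K}$ in the derived category
of $\C$-valued sheaves.
\end{teo}
\begin{proof}
The affinoid opens $U$ which admit étale coordinates form a basis of $X$, and
$\Dc_X^e$ is the sheafification of $U\mapsto\Dc_X(U)^e$. Let
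$\mathcal{P}_\bullet$ be the sheafification of the complexes $P_\bullet(U)$ of
Section \ref{section Spencer}. Sheafification is exact, so
$\mathcal{P}_\bullet\to\Dc_X$ is a resolution by Proposition \ref{prop key}(i).
The inclusion $\OX_X\subset\Dc_X$ gives a morphism of complexes:
\[
 \Omega^\bullet_{X/K}\to\sHom_{\Dc_X^e}(\mathcal{P}_\bullet,\Dc_X).
\]
It suffices to show that each map
$\Omega^n_{X/K}\to R\sHom_{\Dc_X^e}(\mathcal{P}_n,\Dc_X)$ is an isomorphism. This
is a local question, so we may fix étale coordinates and take $n=0$.

The free resolution in the proof of Proposition \ref{prop key}(ii) is natural in
$U$, and so is the direct sum decomposition. After sheafifying, we get a finite
free $\Dc_X^e$-resolution of a module $\mathcal{P}_0\oplus\mathcal{P}'$. Hence
$R\sHom_{\Dc_X^e}(\mathcal{P}_0\oplus\mathcal{P}',\Dc_X)$ is the Koszul cochain
complex of the $[x_i,-]$ on $\Dc_X$. We have seen on every affinoid that this
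complex resolves $\OX_X$. As before, the summand belonging to $\mathcal{P}_0$ is
all of $\OX_X$.
\end{proof}

\begin{coro}\label{coro sheaf}
If $X$ is smooth and either affinoid or Stein, then
$\HH^\bullet(\Dc_X)\cong\Omega^\bullet_{X/K}(X)$. In the Stein case this is a
strict complex of nuclear Fréchet spaces, and
$\HH^n(\Dc_X)=\operatorname{H}^n_{\operatorname{dR}}(X)$ is nuclear Fréchet.
\end{coro}
\begin{proof}
Apply $R\Gamma(X,-)$ to Theorem \ref{teo sheaf}, and use Propositions
\ref{prop acyclic} and \ref{prop strict}.
\end{proof}

\subsection{Stein spaces with free tangent sheaf}
Theorem \ref{teo A} is now proved under the hypothesis of
\cite[Theorem C]{PV2}, that $X$ is étale over $\mathbb{A}^r_K$. A basis of the
tangent sheaf need not come from coordinates, so the general case of part (ii)
needs a substitute for \eqref{equation Koszul}. It is provided by the classical
argument of Forster and Swan.

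\begin{Lemma}\label{lemma free}
If $X$ is a smooth Stein space of dimension $r$, then $\Delta_*\OX_X$ has a
resolution $\mathcal{F}_\bullet$, possibly of infinite length, by finite free
$\OX_{X^2}$-modules.
\end{Lemma}
\begin{proof}
Let $\mathcal{G}$ be a coherent sheaf on $X^2$ whose fibres have dimension at
most $m$. Choose a point on each irreducible component of its support. The
components form a locally finite family \cite{Con}, so these points form a closed
analytic subspace. By Kiehl's Theorem B, some map $\OX_{X^2}^m\to\mathcal{G}$ is
surjective at all of them. Its cokernel has support of smaller dimension, and
global sections of the cokernel lift to $\mathcal{G}$. By induction,
$\mathcal{G}$ is a quotient of a finite free module.

If $\dim\operatorname{Tor}_i(\mathcal{G},k(y))$ is bounded in $y$ for each $i$,
then the kernel of this quotient map has the same property, and we can iterate.
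For $\Delta_*\OX_X$ these dimensions are at most $\binom ri$, by
\eqref{equation Koszul} applied locally.
\end{proof}

\begin{teo}\label{teo free}
If $X$ is a smooth Stein space with free tangent sheaf, then
$\HH^\bullet(\Dc_X(X))\cong\Omega^\bullet_{X/K}(X)$ canonically in
$\operatorname{D}(\Bc)$.
\end{teo}
\begin{proof}
We check the two conclusions of Proposition \ref{prop key}; the proof of Theorem
\ref{teo coordinates} then applies. By Lemma \ref{lemma PBW} and
\eqref{equation Ind}, we have $\Dc_X\cong S\ot\OX_X$ and
$\mathcal{P}_n\cong S\ot\wedge^n\T_{X/K}\ot S$. By Proposition
\ref{prop acyclic}, these sheaves are acyclic, with global sections $D$ and
$P_n$. Taking global sections of the finite resolution
$\mathcal{P}_\bullet\to\Dc_X$ gives (i).

For (ii), let $U$ be $X$ or an affinoid open of $X$. With $\mathcal{F}_\bullet$
as in Lemma \ref{lemma free}, the complex $\Ind\mathcal{F}_\bullet(U^2)$ resolves
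$P_0(U)$ by finite free $\Dc_X(U)^e$-modules. Its differentials are matrices over
$A^e$ which do not depend on $U$. So there is a complex of sheaves
$\mathcal{G}^\bullet$ in non-negative degrees, whose terms are finite sums of
copies of $\Dc_X$, such that:
\[
 \mathcal{G}^\bullet(U)=R\Hom_{\Dc_X(U)^e}(P_0(U),\Dc_X(U)).
\]
By Proposition \ref{prop key}(ii) for small $U$, this complex resolves $\OX_X$.
Its terms are acyclic, so $\mathcal{G}^\bullet(X)=R\Gamma(X,\OX_X)=A$.
\end{proof}

\section{Hochschild cohomology with coefficients}\label{coefficients}

In this chapter we merge the two Koszul complexes into one. Let $X$ be separated
and étale over $\mathbb{A}^r_K$, put $Y=X^2$, and keep the notation of Section
\ref{section coordinates}. Let $\partial_i'$ and $\partial_i''$ be the coordinate
vector fields of the two factors. The anti-automorphism of $\Dc_X$ which fixes
functions and sends $\partial_i$ to $-\partial_i$ identifies $\Ec_X$ with
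$\Dc_Y$. Co-admissibility of $\Ec_X$-modules is understood through this
identification, as in \cite{PV2}. Put:
\[
 v_i:=\partial_i\otimes1-1\otimes\partial_i=\partial_i'+\partial_i''.
\]
Since $v_i(u_j)=0$, the $2r$ elements $u_i,v_i$ commute.

\subsection{A free resolution}
Let $\mathcal{K}=\Kos(u,v;\Ec_X)$, where $u_i$ and $v_i$ act by right
multiplication. It is a complex of finite free left $\Ec_X$-modules.

\begin{prop}\label{prop resolution}
The complex $\mathcal{K}$ resolves a module
$\mathcal{Q}=\Delta_*\Dc_X\oplus\mathcal{S}_X$, and both summands are
co-admissible. If $X$ is affinoid or Stein, then $\mathcal{K}(Y)$ resolves
$\mathcal{Q}(Y)$.
\end{prop}
\begin{proof}
Let $W\subset Y$ be an affinoid or Stein open. Lemma \ref{lemma PBW}, for the
basis $(\partial',v)$, gives an isomorphism $S\ot\OX(W)\ot S\to\Ec_X(W)$ sending
$\xi^\alpha\otimes f\otimes\eta^\beta$ to $(\partial')^\alpha fv^\beta$. Right
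multiplication by $u_i$ multiplies $f$ by $u_i$, and right multiplication by
$v_i$ is multiplication by $\eta_i$. Therefore:
\[
 \mathcal{K}(W)=S\ot\Kos(u;\OX(W))\ot\Kos(\eta;S).
\]
By \eqref{equation Koszul} and \eqref{equation division}, this resolves the
sections over $W$ of the sheaf $\mathcal{Q}:=S\ot\OX_Z$.

The Zariski opens $Y\setminus Z'$ and $Y\setminus\Delta(X)$ cover $Y$, and
$\mathcal{Q}$ vanishes on their intersection. So
$\mathcal{Q}=(S\ot\Delta_*\OX_X)\oplus(S\ot\OX_{Z'})$ is a decomposition of
$\Ec_X$-modules. Each summand is locally either zero or the finitely presented
module $\mathcal{Q}$, hence co-admissible. Call the second one $\mathcal{S}_X$.

The section $1$ of $\Delta_*\Dc_X$ is killed by the $v_i$ and by the ideal of the
diagonal. It thus defines an $\Ec_X$-linear map $\mathcal{Q}\to\Delta_*\Dc_X$,
which sends $(\partial')^\alpha f$ to $\partial^\alpha\cdot\Delta^*(f)$. On the
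first summand this is an isomorphism by Lemma \ref{lemma PBW}.
\end{proof}

\subsection{Co-admissible coefficients}
We recall the affinoid theory from \cite{AW}; see \cite{Ard} and \cite{Bode} for
general $K$. Let $\M$ be a co-admissible $\Dc_Y$-module and $W\subset Y$ an
affinoid open, and let $\partial$ now stand for $(\partial',\partial'')$. For
large $m$, the series $\sum a_\alpha(\pi^m\partial)^\alpha$ with $a_\alpha\to0$
in $\OX(W)$ form a noetherian Banach algebra $D_m(W)$. The space $\M(W)$ is the
limit of the finitely generated Banach modules
$M_m(W)=D_m(W)\otimes_{\Dc_Y(W)}\M(W)$, and it has dense image in each. Sections
over an affinoid subdomain of $W$ are obtained by completed base change, and
condition (a) of Proposition \ref{prop acyclic} holds.

\begin{Lemma}\label{lemma coadmissible}
If $X$ is affinoid or Stein and $\M$ is co-admissible, then
$R\Gamma(Y,\M)=\M(Y)$.
\end{Lemma}
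\begin{proof}
We check the remaining conditions of Proposition \ref{prop acyclic}. Condition
(b) holds for $\Dc_Y$ by Lemma \ref{lemma PBW}, and then for $\M$ by base change.

For (c), let $U$ be an affinoid open and put $W=W'=U$, or let $U=Y$ be Stein and
put $W=Y_n$, $W'=Y_{n+1}$. It suffices to consider the open lattice
$L\subset\M(U)$ given by the preimage of a ball in $M_m(W)$, with $m$ large. As
$\M(U)$ has dense image in $M_{m+1}(W')$, whose submodules are closed, this
module has generators $e_1,\dots,e_s\in\M(U)$. Let $L'\subset\M(U)$ consist of
the sections whose image in $M_{m+1}(W')$ has the form:
\[
 \sum_{j,\alpha}a_{j\alpha}(\pi^{m+1}\partial)^\alpha e_j,\qquad
 a_{j\alpha}\in\OX(W'),\quad\|a_{j\alpha}\|\leq1,\quad a_{j\alpha}\to0.
\]
This lattice is open by the open mapping theorem. In $M_m(W)$, the terms with
$|\alpha|>N$ have norm $O(|\pi|^N)$, uniformly on $L'$. If $U$ is affinoid, the
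sums of the remaining terms form a bounded subset of $\M(U)$. If $U=Y$, recall
that $\OX(W')\to\OX(W)$ is completely continuous and that $\OX(Y)$ is dense in
$\OX(W)$. Up to an arbitrarily small error in $M_m(W)$, we may therefore replace
the remaining coefficients by elements of a fixed finitely generated
$\mathcal{R}$-submodule of $\OX(Y)$. This again gives a bounded subset of
$\M(U)$. In both cases, for each $k$ we get $L'\subset B+\pi^kL$ with $B$
bounded.
\end{proof}

\begin{teo}\label{teo coefficients}
Let $X$ be affinoid or Stein, and let $D=\Dc_X(X)$. Every
$\M\in\operatorname{D}(\Ec_X)$ satisfies:
\[
 R\Gamma\bigl(Y,R\sHom_{\Ec_X}(\Delta_*\Dc_X,\M)\bigr)
 \cong R\Hom_{D^e}\bigl(D,R\Gamma(Y,\M)\bigr).
\]
If $\M$ is a co-admissible module, the right-hand side is
$R\Hom_{D^e}(D,\M(Y))$. For $\M=\Delta_*\Dc_X$ it is
$\HH^\bullet(D)\cong\HH^\bullet(\Dc_X)$.
\end{teo}
\begin{proof}
We have $\Ec_X(Y)=D^e$ by Lemmas \ref{lemma tensor} and \ref{lemma PBW}. For an
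$\Ec_X$-module $\mathcal{N}$, consider the natural map
$\Ec_X\ot^{\mathbb{L}}_{D^e}\mathcal{N}(Y)\to\mathcal{N}$. For
$\mathcal{N}=\mathcal{Q}$, Proposition \ref{prop resolution} identifies it with
the quasi-isomorphism $\mathcal{K}\to\mathcal{Q}$. So it is an isomorphism for
the direct summand $\Delta_*\Dc_X$ too. The first claim now follows from the
adjunction between $\Ec_X\ot^{\mathbb{L}}_{D^e}-$ and $R\Gamma(Y,-)$. The second
is Lemma \ref{lemma coadmissible}. The third follows from Theorem
\ref{teo coordinates} and Corollary \ref{coro sheaf}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ard} K.~Ardakov, \emph{Equivariant $\mathcal{D}$-modules on rigid
analytic spaces}, Astérisque 423 (2021).

\bibitem{AW} K.~Ardakov and S.~Wadsley, \emph{$\wideparen{\mathcal{D}}$-modules
on rigid analytic spaces I}, J. Reine Angew. Math. 747 (2019).

\bibitem{BBK} F.~Bambozzi, O.~Ben-Bassat and K.~Kremnizer, \emph{Stein domains in
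Banach algebraic geometry}, J. Funct. Anal. 274 (2018).

\bibitem{Bode} A.~Bode, \emph{Six operations for
$\wideparen{\mathcal{D}}$-modules on rigid analytic spaces}, arXiv:2110.09398.

\bibitem{Con} B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann.
Inst. Fourier 49 (1999).

\bibitem{Eti} P.~Etingof, \emph{Cherednik and Hecke algebras of varieties with a
finite group action}, Mosc. Math. J. 17 (2017).

\bibitem{GK} E.~Große-Klönne, \emph{De Rham cohomology of rigid spaces}, Math.
Z. 247 (2004).

\bibitem{Kas} C.~Kassel, \emph{L'homologie cyclique des algèbres enveloppantes},
Invent. Math. 91 (1988).

\bibitem{Kie} R.~Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen
Funktionentheorie}, Invent. Math. 2 (1967).

\bibitem{KL} F.~Kordon and T.~Lambre, \emph{Lie--Rinehart and Hochschild
cohomology for algebras of differential operators}, arXiv:2006.01218.

\bibitem{PV1} F.~Peña Vázquez, \emph{Hochschild (co)homology of D-modules on
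rigid analytic spaces I}, arXiv:2504.16707.

\bibitem{PV2} F.~Peña Vázquez, \emph{Hochschild (co)homology of D-modules on
rigid analytic spaces II}, arXiv:2504.17167.

\bibitem{PGS} C.~Perez-Garcia and W.~H.~Schikhof, \emph{Locally convex spaces
over non-Archimedean valued fields}, Cambridge University Press, 2010.

\bibitem{Pir} A.~Yu.~Pirkovskii, \emph{Homological dimensions of smooth and
complex analytic quantum tori}, arXiv:0907.0747.

\bibitem{Rin} G.~S.~Rinehart, \emph{Differential forms on general commutative
algebras}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{Tay} J.~L.~Taylor, \emph{A general framework for a multi-operator
functional calculus}, Adv. Math. 9 (1972).

\bibitem{Vez} A.~Vezzani, \emph{The Monsky--Washnitzer and the overconvergent
realizations}, Int. Math. Res. Not. (2018); arXiv:1509.01718.

\bibitem{Wod} M.~Wodzicki, \emph{Cyclic homology of differential operators}, Duke
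Math. J. 54 (1987).

\end{thebibliography}

\end{document}
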